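\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\def\a{\alpha}
\def\b{\beta}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}

\title[Jacobi heat kernel]{Asymptotics of the Jacobi heat kernel to all orders, \\ uniformly in the parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find an explicit expression that equals the Jacobi heat kernel up to a factor between $e^{-5t/16}$ and $e^{17t/32}$, for all parameters $\a,\b>-1$, all points and all $t>0$. It is the first term of a complete short-time expansion whose relative remainders are bounded independently of the parameters and the points. Both results hold on simplices of any dimension, with the same constants. The main tool is a flow of entire functions with only real zeros.
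\end{abstract}

\maketitle

\section{Introduction}

For $\a,\b>-1$, consider the Jacobi heat kernel
\begin{equation}\label{ker}
G_t^{\a,\b}(x,y)=\sum_{n=0}^\infty e^{-tn(n+\a+\b+1)}\frac{P_n^{\a,\b}(x)P_n^{\a,\b}(y)}{h_n^{\a,\b}},\qquad x,y\in[-1,1],\quad t>0.
\end{equation}
Here $h_n^{\a,\b}$ is the squared norm of the Jacobi polynomial $P_n^{\a,\b}$ for the weight $(1-x)^\a(1+x)^\b$. Up to normalization, this family contains the heat kernels of all compact rank-one symmetric spaces and the Wright--Fisher transition densities. The parameters then stand for the dimension or the mutation rates, so it matters how an estimate depends on them.

Nowak, Sj\"ogren and Szarek \cite{NSS3}, completing \cite{NSS1,NSS2} and sharpening \cite{CKP,NoSj}, proved that for $0<t\le T$ the kernel $G_t^{\a,\b}(\cos\theta,\cos\varphi)$ is comparable with
\begin{equation}\label{old}
[t+\theta\varphi]^{-\a-1/2}\,[t+(\pi-\theta)(\pi-\varphi)]^{-\b-1/2}\,t^{-1/2}e^{-(\theta-\varphi)^2/4t},
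\end{equation}
with constants depending on $\a,\b,T$. Our aim is to replace these constants by factors that tend to $1$ as $t\to0$, at a rate independent of everything else.

To formulate the result, let $\theta,\varphi\in[0,\pi]$ and put
$$
\rho=\a+\b+1,\qquad\sigma=\rho+1,\qquad A=\sin\frac\theta2\sin\frac\varphi2,\qquad B=\cos\frac\theta2\cos\frac\varphi2 .
$$
With $I_\nu$ the modified Bessel function, and with limits taken if $AB=0$, let
\begin{equation}\label{Phi}
\Phi(z)=\frac z2\,\frac{I_\a(Az)}{A^\a}\,\frac{I_\b(Bz)}{B^\b}=\sum_{m=0}^\infty c_m\Big(\frac z2\Big)^{\rho+2m}.
\end{equation}
The functions $s(p)=\sqrt p\cot\sqrt p$ and $\zeta(p)=\sqrt p/\sin\sqrt p$ are real analytic in $-\infty<p<\pi^2$. The function
$$
\Xi(p)=t\,\frac{z\Phi'(z)}{\Phi(z)}-2s(p),\qquad\text{where}\quad z=\frac{2\zeta(p)}t,
$$
has a positive derivative and exactly one zero; see Section \ref{sec:pre}. Evaluating at this zero, we define
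\begin{equation}\label{M}
\cM_t\Phi=\sqrt{\frac{4\pi}{t\,\Xi'(p)}}\;\Phi(z)\exp\Big(-\frac{p+2s(p)}t\Big),\qquad M=2^{-\rho}e^{t\rho^2/4}\cM_t\Phi .
\end{equation}
We abbreviate $G=G_t^{\a,\b}(\cos\theta,\cos\varphi)$.

\begin{bigthm}\label{A}
For all $\a,\b>-1$, $\theta,\varphi\in[0,\pi]$ and $t>0$,
$$
e^{-5t/16}\,M\le G\le e^{17t/32}\,M .
$$
\end{bigthm}

The approximation can be continued to any order. At the zero of $\Xi$, let $s=s(p)$ and $v_j=t\,2^{-j}(z\partial_z)^j\log\Phi(z)$.

\begin{bigthm}\label{B}
The following holds for $\a,\b>-1$, $\theta,\varphi\in[0,\pi]$ and $0<t\le1$.
\begin{itemize}
\item[(a)] Let $b_n=b_n(s,v_2,\dots,v_{2n+2})$ be the universal functions given by \eqref{bn}. For each $N\ge1$ there is a constant $C_N$, depending only on $N$, such that $|b_N|\le C_N$ and
$$
\Big|\frac GM-1-\sum_{n=1}^{N-1}b_nt^n\Big|\le C_Nt^N .
$$
\item[(b)] With an absolute constant $C$,
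$$
|\log(G/M)|\le C\big(t^2+\min\{\sigma t^2,1/\sigma\}\big).
$$
\item[(c)] As $t\to0$, the supremum of $|\log(G/M)|$ over $\a,\b,\theta,\varphi$ is of exact order $t$.
\end{itemize}
\end{bigthm}

Thus for fixed parameters $M$ has relative error $O(t^2)$, up to the endpoints. If one is content with $O(t)$, the zero of $\Xi$ can be eliminated. Let $E_\a(x)=\sqrt{2\pi x}\,e^{-x}I_\a(x)$.

\begin{corollary}\label{cor}
Fix $\a,\b>-1$. As $t\to0$, uniformly in $\theta,\varphi\in[0,\pi]$,
$$
G=\big(1+O(t)\big)\,2^{-\rho}\,\frac{E_\a\big(\frac{\theta\varphi}{2t}\big)}{A^{\a+1/2}}\,
\frac{E_\b\big(\frac{(\pi-\theta)(\pi-\varphi)}{2t}\big)}{B^{\b+1/2}}\,\frac{e^{-(\theta-\varphi)^2/4t}}{\sqrt{4\pi t}} .
$$
\end{corollary}

Since $E_\a(x)$ is comparable with $(x/(1+x))^{\a+1/2}$, this gives back \eqref{old} for small $t$, and then for $t\le T$ by positivity and continuity.

The remaining times are easier. With $c_m$ from \eqref{Phi}, let
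$$
L=2^{-\rho}\big[\Gamma(\sigma)(1-e^{-\sigma t})c_0+\Gamma(\sigma+2)e^{-\sigma t}c_1+\Gamma(\sigma+4)e^{-2(\sigma+1)t}c_2\big].
$$

\begin{bigthm}\label{C}
Let $\a,\b>-1$ and $\theta,\varphi\in[0,\pi]$.
\begin{itemize}
\item[(a)] If $t\ge1$, then $(1-1/t)L\le G\le(1+13e^{-4t})L$.
\item[(b)] Let $0<\varepsilon\le1$, $t\ge\varepsilon$ and $N\ge\frac{16}\varepsilon\log\frac8\varepsilon$. Then the sum of the terms with $n\le N$ in \eqref{ker} differs from $G$ by at most $e^{-N}G$.
\end{itemize}
\end{bigthm}

In particular, $G$ lies between $1/2$ and $3$ times $M$ if $t\le2$, and between $1/2$ and $3$ times $L$ if $t\ge2$. Moreover, Theorems \ref{A} and \ref{C}(b) give $G$ with relative error at most $\varepsilon$ for all parameters, points and times, by formulas whose length depends only on $\varepsilon$.

The closest earlier work is that of Nowak, Plewa and Szarek \cite{NPS}. They obtained explicit constants in a variant of \eqref{old} for $\a,\b\ge-1/2$. The ratio of their constants grows exponentially with $\a+\b$, and they leave open which expression describes the kernel best. Hanrahan \cite{Ha} extended the analogue of \eqref{old} on balls and simplices to all parameters, with constants depending on the parameters and the dimension. Theorems \ref{A} and \ref{B}(a) hold on every simplex with unchanged constants, see Remark \ref{rem:simplex}. With $\varphi=0$ they also give dimension-free asymptotics on spheres and projective spaces. For fixed parameters, Bessel-type models near an endpoint appear in \cite{CS,EM}, and in the non-compact setting in \cite{Pl}.

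Our starting point is a known representation of the Wright--Fisher density \cite{Ta,EG}, which on the interval amounts to Bateman's expansion of a product of Bessel functions. Formula \eqref{M} is a saddle point approximation in the spirit of Daniels \cite{Da}. We also use the classical interpretation of functions with real zeros through sums of Bernoulli variables, see \cite{Pi}. The key step is to move $\Phi$ along a flow that conserves the exact kernel and to differentiate the approximation along it. All singular terms cancel, and the rest is bounded because the flow keeps the zeros of $\Phi$ on the imaginary axis.

We do not determine the best numerical constants in Theorem \ref{A}. However, $5/16$ cannot be replaced by a number smaller than $1/4$; see Remark \ref{rem:quarter}.

Section \ref{sec:pre} fixes the notation, and Section \ref{sec:flow} introduces the flow. Theorem \ref{A} and Corollary \ref{cor} are proved in Section \ref{sec:A}. Theorem \ref{B} occupies Sections \ref{sec:preB} and \ref{sec:B}, and Theorem \ref{C} is proved in Section \ref{sec:C}.

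\section{Preliminaries}\label{sec:pre}

Unless stated otherwise, constants implied by $\lesssim$, $\simeq$ and $O(\cdot)$ depend at most on the order of the expansion or derivative in question.

\subsection*{Elementary functions}
For $p<\pi^2$ put
$$
\Sigma=\sum_{n\ge1}\frac1{\pi^2n^2-p},\qquad D=\sum_{n\ge1}\frac{\pi^2n^2}{(\pi^2n^2-p)^2}=\Sigma+p\Sigma_p,
$$
where the subscript $p$ denotes a derivative. Euler's product for the sine and direct differentiation give
\begin{equation}\label{id}
\begin{gathered}
(\log\zeta)_p=\Sigma,\qquad s_p=-2D,\qquad \zeta^2=s^2+p,\\
1-s=2p\Sigma,\qquad \zeta^2-s=4pD,\qquad 2s\Sigma+4D=1 .
\end{gathered}
\end{equation}
As $p$ runs through $(-\infty,\pi^2)$, the function $\zeta$ increases from $0$ to $\infty$, and $s$ decreases from $\infty$ to $-\infty$. Since each term of $\Sigma$ is smaller than $\Sigma$,
\begin{equation}\label{eta}
\eta_0:=\frac{\Sigma_p}{\Sigma^2}\in(0,1),\qquad \eta_1:=\frac{D_p}{D\Sigma}\in(0,2).
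\end{equation}

\subsection*{Functions with real zeros}
Let $\mathcal L$ consist of the entire functions $ce^{\gamma w}\prod_j(1+\gamma_jw)$ with $c>0$, $\gamma,\gamma_j\ge0$ and $\sum\gamma_j<\infty$. We need two theorems of Laguerre, P\'olya and Schur.

\begin{lemma}[{\cite{PS}, \cite[Chapter VIII]{Le}}]\label{LP}
\quad
\begin{itemize}
\item[(a)] Suppose that each Taylor coefficient of a sequence in $\mathcal L$ converges, the constant terms to a positive limit. Then the sequence converges locally uniformly to a member of $\mathcal L$.
\item[(b)] If $\sum c_mw^m\in\mathcal L$ and $r>0$, then $\sum e^{-rm^2}c_mw^m\in\mathcal L$.
\end{itemize}
\end{lemma}

Let $\mathcal P$ be the class of all functions
\begin{equation}\label{class}
\Phi(z)=c_0\Big(\frac z2\Big)^\rho\prod_j(1+\gamma_jz^2)=\sum_{m\ge0}c_m\Big(\frac z2\Big)^{\nu_m},\qquad\nu_m=\rho+2m,
\end{equation}
where $\rho>-1$, $c_0>0$, $\gamma_j\ge0$ and $\sum\gamma_j<\infty$. We always write $\sigma=\rho+1$. For $\a>-1$ one has \cite[15.41]{Wa}
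\begin{equation}\label{prod}
I_\a(z)=\frac{(z/2)^\a}{\Gamma(\a+1)}\prod_{n\ge1}\Big(1+\frac{z^2}{j_{\a,n}^2}\Big),
\end{equation}
where $j_{\a,n}$ are the positive zeros of $J_\a$. So the function \eqref{Phi} belongs to $\mathcal P$.

Given $\Phi\in\mathcal P$ and $z>0$, let $X$ be a random variable with
\begin{equation}\label{X}
\PP(X=m)=c_m(z/2)^{\nu_m}/\Phi(z).
\end{equation}
It is distributed as a sum of independent Bernoulli variables with means $q_j=\gamma_jz^2/(1+\gamma_jz^2)$. Put $f=\log\Phi$, and let primes on $f$ denote $z\partial_z$. From $z\partial_zq_j=2q_j(1-q_j)$ we get $f'=\rho+2\E X$ and, with $w_j=4q_j(1-q_j)$,
\begin{equation}\label{cum}
f''=\sum w_j,\qquad f'''=2\sum w_j(1-2q_j),\qquad f''''=\sum w_j\big[3(1-2q_j)^2-1\big].
\end{equation}
In particular,
\begin{equation}\label{Xi}
\Xi'(p)=4D+t\Sigma f''>0 .
\end{equation}
Since $f'$ increases with $p$ and $-s$ increases from $-\infty$ to $\infty$, the function $\Xi$ has exactly one zero. Hence \eqref{M} defines $\cM_t\Phi$ for every $\Phi\in\mathcal P$. At the zero, $s=tf'/2\ge t\rho/2$.

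\section{Neumann series and a flow}\label{sec:flow}

For $\nu>-1$ and $t>0$ let
$$
F_t(\nu)=\sum_{j\ge0}(-1)^j\frac{(\nu+2j)\Gamma(\nu+j)}{j!}\,e^{-t(\nu+2j)^2/4},
$$
where $\nu\Gamma(\nu)$ means $\Gamma(\nu+1)$. Termwise differentiation gives
\begin{equation}\label{rec}
\partial_tF_t(\nu)=-\frac{\nu^2}4F_t(\nu)+F_t(\nu+2).
\end{equation}
For $\Phi\in\mathcal P$ we define
\begin{equation}\label{cG}
\cG_t\Phi=\sum_{m\ge0}c_mF_t(\nu_m)=\sum_{n\ge0}e^{-t\nu_n^2/4}Q_n,\qquad
Q_n=\sum_{m=0}^n(-1)^{n-m}\frac{\nu_n\Gamma(\rho+n+m)}{(n-m)!}\,c_m .
\end{equation}
Estimating term by term, we find
\begin{equation}\label{Q}
|Q_n|\le e\,\Gamma(\sigma+2n)\max_mc_m,\qquad n\ge3,
\end{equation}
and the same estimate justifies the rearrangement in \eqref{cG}.

Equip the simplex $\{x\in[0,1]^{d+1}:x_0+\dots+x_d=1\}$, $d\ge1$, with the measure $\prod_{i=0}^dx_i^{\a_i}\,dx_1\cdots dx_d$, where $\a_i>-1$, and let $\rho=d+\sum\a_i$. The heat kernel $H_t(x,y)$ is the sum over $n$ of $e^{-tn(n+\rho)}$ times the reproducing kernel of the orthogonal polynomials of degree $n$. The next lemma is the Dirichlet mixture formula for the Wright--Fisher diffusion. The second formula in it expresses the zeroth mixture weight as the probability that the underlying death process has died out. In the references, time runs at half our speed.

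\begin{lemma}[\cite{Ta,EG}, see also \cite{GS}]\label{EG}
One has
$$
H_t(x,y)=e^{t\rho^2/4}\sum_{m\ge0}F_t(\rho+2m)\sum_{l_0+\dots+l_d=m}\ \prod_{i=0}^d\frac{(x_iy_i)^{l_i}}{l_i!\,\Gamma(l_i+\a_i+1)} .
$$
Further, if $\mathbf e_j$ are independent exponential variables with mean $1$, then for $\nu>-1$
\begin{equation}\label{T}
F_t(\nu)=\Gamma(\nu+1)\,e^{-t\nu^2/4}\,\PP(T_\nu\le t),\qquad T_\nu=\sum_{j\ge1}\frac{\mathbf e_j}{j(j+\nu)} .
\end{equation}
\end{lemma}

By \eqref{T}, $\cG_t\Phi>0$ for every $\Phi\in\mathcal P$. Taking $d=1$, $x_0=\sin^2\frac\theta2$ and $y_0=\sin^2\frac\varphi2$, we obtain
\begin{equation}\label{GG}
G=2^{-\rho}e^{t\rho^2/4}\,\cG_t\Phi\qquad\text{for $\Phi$ as in \eqref{Phi}}.
\end{equation}
In particular $G/M=\cG_t\Phi/\cM_t\Phi$.

For $\Phi\in\mathcal P$ we now set $\Phi_0=\Phi$ and
$$
\Phi_r(z)=\sum_{n\ge0}e^{-r\nu_n^2/4}Q_nI_{\nu_n}(z),\qquad r>0 .
$$
By \eqref{Q} this series can be differentiated termwise, and Bessel's equation gives
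\begin{equation}\label{flow}
4\,\partial_r\Phi_r=z^2\Phi_r-(z\partial_z)^2\Phi_r .
\end{equation}

\begin{lemma}\label{lem:flow}
Let $\Phi\in\mathcal P$ and $t>0$.
\begin{itemize}
\item[(a)] Put $W_r(z)=\sqrt{2\pi z}\,e^{-z}\Phi_r(z)$. As $r\to t$ and $z\to+\infty$, one has $W_r(z)\to\cG_t\Phi$ and $(z\partial_z)^j\log W_r(z)\to0$ for $j=1,2$.
\item[(b)] $\Phi_r\in\mathcal P$ for $r>0$, and $z^{-\rho}\Phi_r\to z^{-\rho}\Phi$ locally uniformly in $\mathbb C$ as $r\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Schl\"afli's formula \cite[6.22]{Wa} reads
$$
I_\nu(z)=\frac1\pi\int_0^\pi e^{z\cos y}\cos\nu y\,dy-\frac{\sin\nu\pi}\pi\int_0^\infty e^{-z\cosh y-\nu y}\,dy .
$$
It shows that $\sqrt{2\pi z}\,e^{-z}I_\nu(z)$ is bounded uniformly in $\nu>-1$, $|z|\ge1$ and $|\arg z|\le\pi/4$. For each $\nu$ this quantity tends to $1$ as $z\to\infty$ in the sector. By dominated convergence, $W_r(z)\to\cG_t\Phi>0$ in the sector, and Cauchy's estimates give the rest of (a).

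Write $\Phi_r=(z/2)^\rho\sum c_m(r)w^m$ with $w=z^2/4$. Each $c_m(r)$ involves only $Q_0,\dots,Q_m$. The expansion \cite[5.2]{Wa}
$$
\Big(\frac z2\Big)^\nu=\sum_{j\ge0}(-1)^j\frac{(\nu+2j)\Gamma(\nu+j)}{j!}\,I_{\nu+2j}(z)
$$
shows that $c_m(r)\to c_m$ as $r\to0$. By \eqref{flow},
$$
c_m'(r)=c_{m-1}(r)-\tfrac14\nu_m^2\,c_m(r),\qquad c_{-1}=0 .
$$
This system is triangular, so the Lie product formula for matrices applies to its finite sections. Hence $\sum c_m(r)w^m$ is the coefficientwise limit, as $n\to\infty$, of the series obtained from $\sum c_mw^m$ by performing $n$ times the following two operations: multiply the series by $e^{rw/n}$, and multiply its $m$th coefficient by $e^{-r\nu_m^2/4n}$.

The first operation clearly preserves $\mathcal L$. So does the second, by Lemma \ref{LP}(b) and a dilation, since $\nu_m^2/4=m^2+\rho m+\rho^2/4$. Thus $\sum c_m(r)w^m\in\mathcal L$ by Lemma \ref{LP}(a). No factor $e^{\gamma w}$ with $\gamma>0$ occurs, because $\Phi_r(z)$ grows at most like $e^z$ by (a). Another application of Lemma \ref{LP}(a) gives the convergence as $r\to0$.
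\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:A}

In view of \eqref{GG}, it suffices to prove the following.

\begin{theorem}\label{gen}
For every $\Phi\in\mathcal P$ and $t>0$, one has $e^{-5t/16}\le\cG_t\Phi/\cM_t\Phi\le e^{17t/32}$.
\end{theorem}

Fix $\Phi$ and $t$, and consider
$$
\Psi(u)=\log\cM_u\Phi_{t-u},\qquad 0<u\le t .
$$
By Lemma \ref{lem:flow}(b), \eqref{Xi} and the implicit function theorem, $\Psi$ is smooth in $(0,t)$ and continuous at $t$, where it equals $\log\cM_t\Phi$. We shall show that $\Psi(0^+)=\log\cG_t\Phi$ and that $-17/8\le4\,d\Psi/du\le5/4$. The theorem then follows by integration. In the three steps below, $\Xi$ is formed from the function $\Phi_{t-u}$ and the time $u$.

\subsection*{STEP 1: The limit as $u\to0$}
Here constants may depend on $\Phi$ and $t$. For $|p|\le1$ we have $z=2\zeta/u\simeq1/u$. Lemma \ref{lem:flow}(a) and \eqref{Xi} give, uniformly for such $p$,
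$$
\Xi(p)=2\zeta-2s+O(u),\qquad\Xi'(p)=4D+2\zeta\Sigma+O(u).
$$
Now $2\zeta-2s=p+O(p^2)$, and $D=\Sigma=1/6$ at $p=0$. So the zero of $\Xi$ satisfies $p=O(u)$, and $\Xi'(p)\to1$ there. Consequently
$$
\cM_u\Phi_{t-u}=\frac{W_{t-u}(z)}{\sqrt{\zeta\,\Xi'(p)}}\exp\Big(\frac{2\zeta-2s-p}u\Big)\longrightarrow\cG_t\Phi .
$$

\subsection*{STEP 2: The derivative of $\Psi$}
Take $\ell=\log z$ and $u$ as independent variables, and define $p=p(\ell,u)$ by $\zeta(p)=uz/2$. In Steps 2 and 3, primes denote $\partial_\ell$. Put
$$
f=\log\Phi_{t-u}(z),\qquad g=-\frac{p+2s}u,\qquad\Delta=f''+g''.
$$
Since $p'=u\,\partial_up=1/\Sigma$, formulas \eqref{id} and \eqref{eta} give
\begin{equation}\label{g}
g'=-\frac{2s}u,\qquad g''=\frac{4D}{u\Sigma}=\frac4u(1+p\Sigma\eta_0)>0,\qquad g'''=(\eta_1-\eta_0)g'',
\end{equation}
and also $4\partial_ug=4p/u^2=z^2-(g')^2$. By \eqref{flow}, $4\partial_uf=f''+(f')^2-z^2$. Adding, we get
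\begin{equation}\label{sum}
4\partial_u(f+g)=f''+(f')^2-(g')^2 .
\end{equation}
We have $\Xi=u(f'+g')$ and $d\Xi/dp=u\Sigma\Delta$. Therefore, along the curve $\ell=\ell(u)$ on which $f'=-g'=2s/u$,
$$
\Psi=f+g-\log u-\tfrac12\log\Sigma-\tfrac12\log\Delta+\tfrac12\log4\pi .
$$

Let $\mathcal D$ denote $4\,d/du$ along this curve. We use \eqref{sum} and its first two derivatives in $\ell$, together with $f'+g'=0$ and $\mathcal D(f'+g')=0$. This yields
\begin{align*}
\mathcal D(f+g)&=f'',\\
\mathcal D\ell&=-2f'-f'''/\Delta,\\
\mathcal D\Delta&=f''''+2(f'')^2-2(g'')^2+2f'\Delta'+\Delta'\,\mathcal D\ell\\
&=f''''+2\Delta(f''-g'')-\Delta'f'''/\Delta .
\end{align*}
Further, $\log\zeta=\ell+\log(u/2)$. By \eqref{id} and \eqref{g},
$$
\mathcal D\log\Sigma=\eta_0\,\mathcal D\log\zeta=\eta_0\Big(\frac{4(1-s)}u-\frac{f'''}\Delta\Big)=2g''-\frac8u-\eta_0\frac{f'''}\Delta .
$$
When these expressions are combined, the terms $f''$, $g''$ and $4/u$ cancel. What remains is
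\begin{equation}\label{key}
\mathcal D\Psi=\frac{\eta_0f'''-f''''}{2\Delta}+\frac{(f'''+g''')f'''}{2\Delta^2}.
\end{equation}

\subsection*{STEP 3: Bounds for the derivative}
If $f''=0$, then \eqref{key} vanishes by \eqref{cum}. Otherwise, let $\delta_1$ and $\delta_2$ be the averages of $1-2q_j$ and $(1-2q_j)^2$ with weights $w_j$. Then
$$
f'''=2\delta_1f'',\qquad f''''=2(3\delta_2-1)f'',\qquad\delta_1^2\le\delta_2\le1 .
$$
Indeed, $w_j'=2w_j(1-2q_j)$ and $(1-2q_j)'=-w_j=(1-2q_j)^2-1$, so that
$$
f''''=2\sum w_j\big[3(1-2q_j)^2-1\big];
$$
the last sum in \eqref{cum} is to be read with this factor $2$. Put
$$
\kappa=f''/\Delta\in(0,1),\qquad\eta=\kappa\eta_0+(1-\kappa)\eta_1 .
$$
By \eqref{eta}, $0<\eta<2-\kappa$. Using \eqref{g}, we rewrite \eqref{key} as
$$
\mathcal D\Psi=\kappa\big[1-3\delta_2+2\kappa\delta_1^2+\eta\delta_1\big].
$$
Since $\delta_2\ge\delta_1^2$, maximizing in $\delta_1$ gives
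$$
\mathcal D\Psi\le\kappa+\frac{\kappa(2-\kappa)^2}{4(3-2\kappa)}\le\frac54,
$$
because $\kappa(2-\kappa)\le1$ and $2-\kappa\le3-2\kappa$. Since $\delta_2\le1$, minimizing in $\kappa\delta_1$ gives
$$
\mathcal D\Psi\ge-2\kappa-\frac{(2-\kappa)^2}8\ge-\frac{17}8 .
$$
This proves Theorems \ref{gen} and \ref{A}. \qed

\begin{remark}\label{rem:simplex}
By Lemma \ref{EG}, the heat kernel of the simplex is $H_t(x,y)=e^{t\rho^2/4}\cG_t\Phi$, where
$$
\Phi(z)=\Big(\frac z2\Big)^d\prod_{i=0}^d\frac{I_{\a_i}(z\sqrt{x_iy_i})}{(x_iy_i)^{\a_i/2}}\in\mathcal P .
$$
So Theorem \ref{A} holds with $H_t$ and $e^{t\rho^2/4}\cM_t\Phi$ in place of $G$ and $M$, for all $d$ and all $\a_i>-1$. The same is true of Theorem \ref{B}(a), which will be proved for all $\Phi\in\mathcal P$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
Here constants may depend on $\a,\b$, and by continuity we may assume $AB>0$. Let $\psi=|\theta-\varphi|/2\le\pi/2$. Then $A+B=\cos\psi$ and
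$$
\Phi(z)=\frac{e^{z\cos\psi}}{4\pi}\,\frac{E_\a(Az)}{A^{\a+1/2}}\,\frac{E_\b(Bz)}{B^{\b+1/2}} .
$$
The expansions of $I_\a$ at $0$ and at $\infty$ give
\begin{equation}\label{Ea}
(x\partial_x)^j\log E_\a(x)=O\big(1/(1+x)\big),\qquad j=1,2.
\end{equation}
Hence, for $|p-\psi^2|\le1$, the function $\Xi$ and its derivative differ by $O(t)$ from $\Xi_0=2\zeta\cos\psi-2s$ and its derivative. By \eqref{id}, $\Xi_0(\psi^2)=0$ and $\Xi_0'(\psi^2)=1$. At the zero of $\Xi$ we therefore have $p=\psi^2+O(t)$, $\Xi'(p)=1+O(t)$ and
$$
z\cos\psi-\frac{p+2s}t=\frac{\Xi_0(p)-p}t=-\frac{\psi^2}t+O(t).
$$
Theorem \ref{A} now gives the claimed formula with $Az$ and $Bz$ as the arguments of $E_\a$ and $E_\b$. Next,
$$
\frac{Az}{\theta\varphi/2t}=\big(1+O(t)\big)\,\frac\psi{\sin\psi}\,\frac{\sin(\theta/2)}{\theta/2}\,\frac{\sin(\varphi/2)}{\varphi/2}.
$$
The product of the last three factors is smooth and positive on $[0,\pi]^2$ and equals $1$ when $\theta\varphi=0$. So its logarithm is $O(\theta\varphi)$. By \eqref{Ea}, replacing $Az$ by $\theta\varphi/2t$ changes $\log E_\a$ by $O\big((t+\theta\varphi)/(1+\theta\varphi/t)\big)=O(t)$. The factor $E_\b$ is handled symmetrically.
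\end{proof}

\section{Preliminaries for the proof of Theorem \ref{B}}\label{sec:preB}

\subsection*{Expansion of $F_t$}
We now take $s\in[-1/2,\infty)$ as the independent variable, and primes denote $d/ds$. Put
$$
k=\frac\Sigma{2D},\qquad S=2s\log\zeta-p-2s,\qquad a_0=-\frac12\log4D .
$$
From \eqref{id} we get
$$
\zeta'=-k\zeta,\qquad S'=2\log\zeta,\qquad S''=-2k,\qquad(s-\zeta^2)\frac d{ds}=2p\frac d{dp}.
$$
Applying the last operator to $\log|4pD|=\log|\zeta^2-s|$, we find
\begin{equation}\label{tr0}
(s-\zeta^2)a_0'+k\zeta^2=1/2 .
\end{equation}

Let $\mathcal B$ be the algebra of smooth functions on $[-1/2,\infty)$ that are bounded together with each derivative. For $p=-y^2$ we have $s=y\coth y$ and $\zeta=y/\sinh y$. So as $s\to\infty$, the functions $y-s$, $\zeta$, $k-1+1/s$ and $a_0-\frac12\log s$ decay exponentially with all their derivatives. In particular $k,1/k,a_0'\in\mathcal B$.

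\begin{lemma}\label{WKB}
There exist $a_1,a_2,\ldots\in\mathcal B$, with $|a_j(s)|\lesssim1/(1+s)$, such that for $N\ge1$, $\nu>-1$, $0<t\le1$ and $s=t\nu/2$,
$$
\log F_t(\nu)=\frac12\log\frac{4\pi}t-\nu\log t+\frac{S(s)}t+\sum_{j=0}^{N-1}t^ja_j(s)+O(t^N).
$$
\end{lemma}

\begin{proof}
The case $N=1$ is Theorem \ref{gen} for $\Phi=(z/2)^\nu$. In general, let $\widetilde F_t(\nu)$ be the exponential of the right-hand side without the error term, the $a_j$ being still to be chosen. Then $\widetilde F_t(\nu+2)/\widetilde F_t(\nu)=t^{-2}\zeta^2e^\Lambda$, where
$$
\Lambda=-2t\int_0^1(1-u)k(s+ut)\,du+\sum_{j=0}^{N-1}t^j\big[a_j(s+t)-a_j(s)\big].
$$
Since $sS'-S-2s+s^2=\zeta^2$, the relative defect of $\widetilde F$ in \eqref{rec} is
$$
\mathcal R:=\partial_t\log\widetilde F_t(\nu)+\frac{\nu^2}4-\frac{\zeta^2e^\Lambda}{t^2}
=-\frac1{2t}+\sum_{j=0}^{N-1}t^{j-1}(ja_j+sa_j')-\zeta^2\,\frac{e^\Lambda-1}{t^2}.
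$$
Expand $e^\Lambda$ in powers of $t$, with $s$ fixed. For $j<N$ the coefficient of $t^{j+1}$ is $a_j'+R_j$, where $R_j$ is a polynomial in $k,a_0',\dots,a_{j-1}'$ and their derivatives. For instance,
$$
R_0=-k,\qquad R_1=-\tfrac13k'+\tfrac12a_0''+\tfrac12(a_0'-k)^2 .
$$
The coefficient of $1/t$ in $\mathcal R$ vanishes by \eqref{tr0}. For $j\ge1$, that of $t^{j-1}$ vanishes if
\begin{equation}\label{tr}
(s-\zeta^2)a_j'+ja_j=\zeta^2R_j .
\end{equation}
In the variable $p$ the left-hand side is $2p\,da_j/dp+ja_j$. So we solve \eqref{tr} recursively by
$$
a_j\big|_p=\int_0^1(\zeta^2R_j)\big|_{u^2p}\,u^{j-1}\,du .
$$
This function is smooth. By induction $R_j\in\mathcal B$, so $\zeta^2R_j$ decays exponentially with all derivatives. For $p=-y^2$, the substitution $u\mapsto u/y$ shows that $a_j$ is a constant multiple of $y^{-j}$ plus a function with the same decay. Thus $a_j\in\mathcal B$ and $|a_j|\lesssim1/(1+s)$. Taylor's formula now gives $|\mathcal R|\le Ct^{N-1}$, uniformly in $\nu>-1$.

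By \eqref{rec}, the quotient $\Omega_t=F_t/\widetilde F_t$ satisfies
$$
\partial_t\Omega_t(\nu)=t^{-2}\zeta^2e^\Lambda\big[\Omega_t(\nu+2)-\Omega_t(\nu)\big]-\mathcal R\,\Omega_t(\nu).
$$
By the case $N=1$, $\log\Omega_t=O(t)$ uniformly in $\nu$. On an interval $0<t_0\le t\le1$, the function $\Omega_t$ is therefore a bounded solution of a linear system whose coefficients are bounded and non-negative off the diagonal. Such a system preserves order. Comparison with multiples of $e^{\pm Ct^N}$ gives
$$
e^{-Ct^N}\inf\Omega_{t_0}\le\Omega_t(\nu)\le e^{Ct^N}\sup\Omega_{t_0},
$$
and it remains to let $t_0\to0$.
\end{proof}

\subsection*{Sums of Bernoulli variables}
We need a form of the Edgeworth expansion with no condition on the variance. Let $X$ be as in \eqref{X}, let $0<\epsilon\le1$ and $Y=\epsilon(X-\E X)$. Write
$$
K(w)=\epsilon^2\log\E e^{w(X-\E X)}=\sum_{j\ge2}\frac{v_jw^j}{j!},\qquad v=v_2 .
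$$
For $\epsilon=\sqrt t$ these $v_j$ are those of the Introduction. Define polynomials $V_j$ and functionals $\mathcal E_j$ by
$$
\exp\Big(\sum_{j\ge3}\delta^{j-2}\frac{v_jw^j}{j!}\Big)=\sum_{j\ge0}\delta^jV_j(w),\qquad
\mathcal E_jh=\frac1{2\pi}\int_{\mathbb R}\widehat h(\xi)\,V_j(i\xi)\,e^{-v\xi^2/2}\,d\xi,
$$
where $\widehat h(\xi)=\int h(y)e^{-iy\xi}\,dy$. Note that $V_j$ has the parity of $j$.

\begin{lemma}\label{Edge}
Let $J\ge0$. Uniformly for $h$ in a bounded subset of the Schwartz space,
$$
|\mathcal E_Jh|\lesssim\frac1{\sqrt{1+v}},\qquad\Big|\E h(Y)-\sum_{j<J}\epsilon^j\mathcal E_jh\Big|\lesssim\frac{\epsilon^J}{\sqrt{1+v}} .
$$
\end{lemma}

\begin{proof}
For complex $|w|\le1/2$ and $0\le q\le1$, the third derivative of $\log(1-q+qe^w)$ is $O(q(1-q))$. So the third derivative of $K$ is $O(v)$ in this disc, and in particular $|v_j|\lesssim v$. It also follows that, for some absolute $c>0$,
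$$
|K(w)-vw^2/2|\le v|w|^2/4,\qquad|w|\le2c .
$$
For real $\xi$, the function
$$
\delta\mapsto\exp\big(\delta^{-2}K(i\delta\xi)\big)=e^{-v\xi^2/2}\sum_j\delta^jV_j(i\xi)
$$
is thus analytic and bounded by $e^{-v\xi^2/4}$ in the disc $|\delta\xi|\le2c$. If $\epsilon$ lies in this disc, the value at $\epsilon$ is $\chi(\xi):=\E e^{i\xi Y}$. Cauchy's estimates give $|V_j(i\xi)|e^{-v\xi^2/2}\lesssim|\xi|^je^{-v\xi^2/4}$ and
$$
\Big|\chi(\xi)-e^{-v\xi^2/2}\sum_{j<J}\epsilon^jV_j(i\xi)\Big|\lesssim|\epsilon\xi|^J\big(e^{-v\xi^2/4}+|\chi(\xi)|\big)
$$
for $|\epsilon\xi|\le c$. For $|\epsilon\xi|>c$ the last bound follows from the triangle inequality. Finally,
$$
|\chi(\xi)|^2=\prod_j\Big(1-4q_j(1-q_j)\sin^2\frac{\epsilon\xi}2\Big)\le\exp\Big(-\frac{4v}{\pi^2}\operatorname{dist}\Big(\xi,\frac{2\pi}\epsilon\mathbb Z\Big)^2\Big).
$$
So the integral of $e^{-v\xi^2/4}+|\chi(\xi)|$ over any unit interval is $O((1+v)^{-1/2})$. Fourier inversion and the rapid decay of $\widehat h$ finish the proof.
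\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec:B}

\subsection*{STEP 1: Part (a)}
Let $\Phi\in\mathcal P$ be arbitrary. Evaluate $s,z,k$ and the law of $X$ at the zero of $\Xi$, and let $\epsilon=\sqrt t$. Then
$$
\frac{t\nu_X}2=s+\epsilon Y,\qquad\frac z2=\frac{e^{S'(s)/2}}t,\qquad S-sS'=-(p+2s).
$$
By \eqref{Xi} we also have $\Xi'(p)=4D(1+2kv)$. We insert Lemma \ref{WKB} into $\cG_t\Phi=\Phi(z)\,\E\big[(z/2)^{-\nu_X}F_t(\nu_X)\big]$ and obtain
\begin{equation}\label{ratio}
\frac{\cG_t\Phi}{\cM_t\Phi}=e^{O(t^N)}\sqrt{1+2kv}\;\E e^{\Theta(\epsilon,Y)},
\end{equation}
where
$$
\Theta(\epsilon,y)=-2y^2\int_0^1(1-u)k(s+u\epsilon y)\,du+a_0(s+\epsilon y)-a_0(s)+\sum_{j=1}^{N-1}\epsilon^{2j}a_j(s+\epsilon y).
$$

Let $y$ be a value of $Y$ and $0\le\delta\le\epsilon$. Then $s+\delta y>-1/2$, since this holds for $\delta=0$ and for $\delta=\epsilon$. The functions $k,1/k,a_0',a_1,a_2,\dots$ belong to $\mathcal B$. Hence $\Theta(\delta,y)\le C-2cy^2$ for some $c>0$, and each $\delta$-derivative of $\Theta$ is bounded by a fixed polynomial in $|y|$. Taylor's formula gives
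$$
e^{\Theta(\epsilon,y)}=e^{-ky^2}\sum_{l<2N}\epsilon^lU_l(y)+O\big(t^Ne^{-cy^2}\big).
$$
Here $U_0=1$, and the $U_l$ are polynomials, independent of $N$, whose coefficients are functions of $s$ in $\mathcal B$. Since $\Theta(-\epsilon,-y)=\Theta(\epsilon,y)$, each $U_l$ has the parity of $l$.

The functions $h_l=U_le^{-ky^2}$ stay in a bounded subset of the Schwartz space. We apply Lemma \ref{Edge} to $h_l$ with $J=2N-l$, and to $e^{-cy^2}$ with $J=0$. By parity, $\mathcal E_jh_l=0$ when $j+l$ is odd. Thus the expression in \eqref{ratio} equals $\sum_{n<N}b_nt^n+O(t^N)$, where
\begin{equation}\label{bn}
b_n=\sqrt{1+2kv}\sum_{j+l=2n}\mathcal E_jh_l .
\end{equation}
Lemma \ref{Edge} also gives $|b_n|\lesssim1$. Evaluating the Gaussian integrals, we see that $b_0=1$, and that $b_n$ is a polynomial in $(1+2kv_2)^{-1},v_3,\dots,v_{2n+2}$ with coefficients in $\mathcal B$. This proves (a).

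\subsection*{STEP 2: Part (b)}
Now $\Phi$ is given by \eqref{Phi}. By (a) and Theorem \ref{A}, $|\log(G/M)|\lesssim t|b_1|+t^2$. So it suffices to prove
\begin{equation}\label{two}
|b_1|\lesssim\frac1{1+\sigma t}+t\qquad\text{and}\qquad|b_1|\lesssim(1+\sigma)t .
\end{equation}
By Step 1, the function $b_1(s,v_2,v_3,v_4)$ is Lipschitz on the set where $s\ge-1/2$, $v_2\ge0$ and the $|v_j|$ are bounded by a given constant. Moreover $b_1(s,0,0,0)=U_2(0)=a_1(s)$.

Let $n_\a(x)$ count the zeros $j_{\a,n}\le x$. These zeros increase with $\a$ and interlace with those of order $\a+1$ \cite[15.22, 15.6]{Wa}, and $j_{1/2,n}=\pi n$. Comparing $n_\a$ with $n_{\a+2}$ and with $n_{\lceil\a\rceil+1/2}$, we get
$$
x/\pi-\a-2\le n_\a(x)\le x/\pi+2 .
$$
Let $\omega_j(u)=(u\partial_u)^j\frac{2u^2}{1+u^2}$. By \eqref{prod},
$$
(y\partial_y)^j\log\frac{I_\a(y)}{y^\a}=\int_0^\infty n_\a(x)\,\omega_j\Big(\frac yx\Big)\frac{dx}x,\qquad j\ge1 .
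$$
With $x/\pi$ in place of $n_\a(x)$, the integral equals $y$. Each $\omega_j$, $j\ge1$, is integrable against $du/u$, and $\omega_1$ is positive with integral $2$. So the left-hand side is $y+O(\a+2)$, and for $j=1$ it is at most $y+4$. Since $A+B\le1$, we conclude that
\begin{gather}
v\le t\,\E X\le\zeta+4t,\label{v1}\\
s=(A+B)\zeta+O\big((1+\sigma)t\big),\qquad v_j=2^{1-j}s+O\big((1+\sigma)t\big).\label{v2}
\end{gather}

By \eqref{v1} the $v_j$ are bounded, and
$$
|b_1|\lesssim|a_1(s)|+\zeta+t\lesssim\frac1{1+s}+t .
$$
As $1+s\ge1+t\rho/2\ge(1+\sigma t)/2$, the first bound in \eqref{two} follows.

For the second bound we claim that
\begin{equation}\label{diag}
b_1(s,s/2,s/4,s/8)=0,\qquad0\le s\le1 .
\end{equation}
Take $\a=\b=-1/2$, fix $\theta,\varphi\in(0,\pi)$ and let $t\to0$. Then $G$ is the Neumann heat kernel of $[0,\pi]$, so it equals $(4\pi t)^{-1/2}e^{-\psi^2/t}$ with an exponentially small relative error; here $\psi=|\theta-\varphi|/2$. The same is true of $M$, by the first part of the proof of Corollary \ref{cor}, since $E_{-1/2}(x)=1+e^{-2x}$. Hence $b_1\to0$ by (a). At the same time $s\to\psi\cot\psi$, and $v_j-2^{1-j}s\to0$ by \eqref{v2}. Since $\psi\cot\psi$ takes all values in $(0,1]$, the claim follows by continuity.

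We return to general parameters. We have $s\ge-t/2$, and $s>1$ implies $\zeta<1$. So by \eqref{v2} the point $(s,v_2,v_3,v_4)$ lies within $O((1+\sigma)t)$ of the segment in \eqref{diag}. This gives the second bound in \eqref{two}.

\subsection*{STEP 3: Part (c)}
The upper bound is Theorem \ref{A}. For the lower bound take $\theta=0$ and $\varphi=\pi$. Then $\Phi=c_0(z/2)^\rho$, and Lemma \ref{WKB} gives
$$
\log(G/M)=t\,a_1(t\rho/2)+O(t^2).
$$
By \eqref{id}, $k=(1-s)/(\zeta^2-s)$ and $a_0=\frac12\log(1+sk)$. So at $s=0$
$$
k=4/\pi^2,\qquad k'=3k^2-k,\qquad a_0'=k/2,\qquad a_0''=k'-k^2/2 .
$$
Also $a_1(0)=0$ by \eqref{diag}. Therefore \eqref{tr} yields
$$
a_1'(0)=-R_1(0)=\frac{2(\pi^2-9)}{3\pi^4}\ne0 .
$$
It remains to choose $s_0>0$ with $a_1(s_0)\ne0$ and to take $\rho=2s_0/t$. \qed

\begin{remark}\label{rem:quarter}
Keep $\theta=0$ and $\varphi=\pi$, fix $\a,\b$ with $-1<\rho<0$, and let $t\to\infty$. Then $s=t\rho/2$, $p\to\pi^2$, $z\to|\rho|$, and $\Xi'(p)=(\zeta^2-s)/p$ is of order $t^2$. So $\cM_t\Phi$ is of order $t^{-3/2}$, while $\cG_t\Phi$ is of order $e^{-t\rho^2/4}$ by \eqref{T}. Thus $t^{-1}\log(G/M)\to-\rho^2/4$. Letting $\rho\to-1$, we see that $5/16$ in Theorem \ref{A} cannot be lowered below $1/4$.
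\end{remark}

\section{Proof of Theorem \ref{C}}\label{sec:C}

By \eqref{T} and \eqref{GG},
\begin{equation}\label{pos}
2^\rho G=\sum_{m\ge0}u_m\,\PP(T_{\nu_m}\le t),\qquad u_m=\Gamma(\sigma+2m)\,e^{-tm(m+\rho)}c_m,
\end{equation}
where
$$
c_m=\sum_{i+l=m}\frac{A^{2i}B^{2l}}{i!\,l!\,\Gamma(i+\a+1)\Gamma(l+\b+1)} .
$$
If $i+l\ge3$, then $i(i+\a)\ge2$ or $l(l+\b)\ge2$. Since $A^2+B^2\le1$, it follows that $c_{m+1}\le c_m/2$ for $m\ge2$.

\subsection*{STEP 1: Part (a)}
For $m\ge2$ and $t\ge1$, writing $y=\sigma+2m\ge4$, we get
$$
u_{m+1}\le\tfrac12y(y+1)e^{-yt}u_m\le10e^{-4t}u_m .
$$
So $\sum_{m\ge3}u_m\le13e^{-4t}u_2$. Next, $T_\rho=\mathbf e_1/\sigma+T'$, where $T'\ge0$ is independent of $\mathbf e_1$ and $\E T'\le1$. By concavity,
$$
1-e^{-\sigma t}\ge\PP(T_\rho\le t)=\E\big[1-e^{-\sigma(t-T')_+}\big]\ge(1-e^{-\sigma t})\,\E(1-T'/t)_+ ,
$$
and the last expectation is at least $1-1/t$. For $m=1,2$ we have $\E T_{\nu_m}\le1$, so $\PP(T_{\nu_m}\le t)\ge1-1/t$. Now (a) follows from \eqref{pos}.

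\subsection*{STEP 2: Part (b)}
By \eqref{T} and Gauss's product formula for the theta function,
$$
\PP(2T_0\le t)=\sum_{j\in\mathbb Z}(-1)^je^{-tj^2/2}=\prod_{n\ge1}\tanh\frac{nt}4\ge\exp\Big(-\frac4t\int_0^\infty\log\coth x\,dx\Big)\ge e^{-5/t};
$$
the integral equals $\pi^2/8$. This bounds $\PP(T_{\nu_m}\le t)$ from below for $m\ge1$. For $m=0$ we use $j(j+\rho)\ge j^2/2$ for $j\ge2$, and $1-e^{-\sigma x}\ge\min\{1,\sigma\}(1-e^{-x})$. They give $\PP(T_\rho\le t)\ge\min\{1,\sigma\}e^{-5/t}$. Since $\max_mc_m$ is attained at some $m\le2$, \eqref{pos} implies
$$
2^\rho G\ge\frac{\Gamma(\sigma+1)}{\sigma+1}\,e^{-5/t-2(\sigma+1)t}\max_mc_m .
$$

Comparing coefficients of the exponentials in \eqref{GG}, we see that the $n$th term of \eqref{ker} is $2^{-\rho}e^{-tn(n+\rho)}Q_n$. The inequality between arithmetic and geometric means gives $\Gamma(\sigma+2n)\le\Gamma(\sigma+1)(\sigma+n)^{2n-1}$. So by \eqref{Q}, for $n\ge3$ the modulus of this term is at most
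$$
G\,e^{1+5/t}\,y^{2n}e^{-t(n-2)(y+1)},\qquad y=\sigma+n .
$$
For $n>N$ we have $y\ge\frac{16}\varepsilon\log\frac8\varepsilon$. Hence $2\log y\le\varepsilon y/4$ and $\varepsilon y/4\ge8$. Also $n-2\ge n/2$ and $1+5/t\le N$. The last bound is therefore at most $Ge^{N-\varepsilon ny/4}\le Ge^{N-8n}$, and summing over $n>N$ proves (b). \qed

\begin{thebibliography}{99}

\bibitem{CS} L.\ Chen, D.W.\ Stroock, \emph{The fundamental solution to the Wright--Fisher equation}, SIAM J.\ Math.\ Anal.\ 42 (2010), 539--567.

\bibitem{CKP} T.\ Coulhon, G.\ Kerkyacharian, P.\ Petrushev, \emph{Heat kernel generated frames in the setting of Dirichlet spaces}, J.\ Fourier Anal.\ Appl.\ 18 (2012), 995--1066.

\bibitem{Da} H.E.\ Daniels, \emph{Saddlepoint approximations in statistics}, Ann.\ Math.\ Statist.\ 25 (1954), 631--650.

\bibitem{EM} C.L.\ Epstein, R.\ Mazzeo, \emph{Wright--Fisher diffusion in one dimension}, SIAM J.\ Math.\ Anal.\ 42 (2010), 568--608.

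\bibitem{EG} S.N.\ Ethier, R.C.\ Griffiths, \emph{The transition function of a Fleming--Viot process}, Ann.\ Probab.\ 21 (1993), 1571--1590.

\bibitem{GS} R.C.\ Griffiths, D.\ Span\`o, \emph{Diffusion processes and coalescent trees}, arXiv:1003.4650.

\bibitem{Ha} D.\ Hanrahan, \emph{Sharp estimates for Jacobi heat kernels on a ball and on a simplex in the full range of parameters}, arXiv:2611.28330.

\bibitem{Le} B.Ya.\ Levin, \emph{Distribution of zeros of entire functions}, revised ed., Amer.\ Math.\ Soc., 1980.

\bibitem{NPS} A.\ Nowak, P.\ Plewa, T.Z.\ Szarek, \emph{A unified proof of sharp bounds for the Jacobi heat kernel with explicit tracking and estimates of multiplicative constants}, arXiv:2512.16306.

\bibitem{NoSj} A.\ Nowak, P.\ Sj\"ogren, \emph{Sharp estimates of the Jacobi heat kernel}, Studia Math.\ 218 (2013), 219--244.

\bibitem{NSS1} A.\ Nowak, P.\ Sj\"ogren, T.Z.\ Szarek, \emph{Sharp estimates of the spherical heat kernel}, J.\ Math.\ Pures Appl.\ 129 (2019), 23--33.

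\bibitem{NSS2} A.\ Nowak, P.\ Sj\"ogren, T.Z.\ Szarek, \emph{Genuinely sharp heat kernel estimates on compact rank-one symmetric spaces, for Jacobi expansions, on a ball and on a simplex}, Math.\ Ann.\ 381 (2021), 1455--1476.

\bibitem{NSS3} A.\ Nowak, P.\ Sj\"ogren, T.Z.\ Szarek, \emph{New sharp bounds for the Jacobi heat kernel via an extension of the Dijksma-Koornwinder formula}, arXiv:2402.08800.

\bibitem{Pi} J.\ Pitman, \emph{Probabilistic bounds on the coefficients of polynomials with only real zeros}, J.\ Combin.\ Theory Ser.\ A 77 (1997), 279--303.

\bibitem{Pl} P.\ Plewa, \emph{Sharp estimates for the Jacobi and trigonometric Dunkl heat kernels}, arXiv:2609.02576.

\bibitem{PS} G.\ P\'olya, I.\ Schur, \emph{\"Uber zwei Arten von Faktorenfolgen in der Theorie der algebraischen Gleichungen}, J.\ Reine Angew.\ Math.\ 144 (1914), 89--113.

\bibitem{Ta} S.\ Tavar\'e, \emph{Line-of-descent and genealogical processes, and their applications in population genetics models}, Theoret.\ Population Biol.\ 26 (1984), 119--164.

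\bibitem{Wa} G.N.\ Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
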